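# Pixton's polynomial and the K-theoretic double ramification class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Janda, Pandharipande, Pixton and Zvonkine proved that the double ramification cycle with a target variety is the constant term of $P^g(r)$, the codimension $g$ part of an explicit graph sum that is polynomial in $r$. We prove that $P^{g+k}(r)$ is divisible by $r^k$ for every $k$, and we identify all the coefficients $[r^k]P^{g+k}(r)$. Together they form the Chern character of a K-theoretic double ramification class: the push-forward of a square root of the logarithmic canonical bundle of the stack of rubber maps. The results hold on the universal Picard stack, hence for every target variety.

## 1. Introduction

We work over $\mathbb C$, with rational Chow groups. As in [BHPSS], we assume $(g,n)\neq(1,0)$.

### 1.1 Pixton's polynomial

Let $\mathfrak P=\mathfrak P_{g,n}$ be the stack of prestable $n$-pointed genus $g$ curves with a line bundle $L$ of total degree $0$. Let $\mathrm{CH}^*(\mathfrak P)$ be its operational Chow ring, completed by codimension. Put $\eta=\pi_*(c_1(L)^2)$, where $\pi$ is the universal curve.

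A *graph* $\Gamma$ is a prestable graph with a multidegree $\delta:V(\Gamma)\to\mathbb Z$ of sum zero. It has a gluing map $j_\Gamma:\mathfrak P_\Gamma\to\mathfrak P$. Pixton's class is

$$P(r)=e^{-\eta/2}\sum_{\Gamma,w}\frac{r^{-h^1(\Gamma)}}{|\mathrm{Aut}\,\Gamma|}\,j_{\Gamma*}\prod_{e=(h,h')}\frac{1-\exp\left(-\frac{w(h)w(h')}2(\psi_h+\psi_{h'})\right)}{\psi_h+\psi_{h'}} .$$

Here $w$ assigns elements of $\{0,\dots,r-1\}$ to the halves of the edges. Modulo $r$, these sum to $0$ on each edge and to $\delta(v)$ at each vertex $v$. The coefficient of each decorated graph is polynomial in $r$ for large $r$. We write $P^d(r)$ for the resulting polynomial in codimension $d$.

Let $S$ be a line bundle on a nonsingular projective variety $X$, and let $A=(a_1,\dots,a_n)$ satisfy $\sum a_i=\int_\beta c_1(S)$. Define

$$\varphi:\overline{\mathcal M}=\overline{\mathcal M}_{g,n,\beta}(X)\to\mathfrak P,\qquad (f:C\to X)\mapsto f^*S\Big(-\sum a_ix_i\Big).$$

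Then $\varphi^*P^d(r)\cap[\overline{\mathcal M}]^{\rm vir}$ is the class $\mathsf P^{d,r}_{g,A,\beta}(X,S)$ of [JPPZ2]; see §1.5 there.

### 1.2 Previous results

The main theorem of [JPPZ2], which extends [JPPZ1], is

$$\mathsf{DR}_{g,A,\beta}(X,S)=[r^0]\,\mathsf P^{g,r}_{g,A,\beta}(X,S).$$

The constant terms in codimension above $g$ vanish, by Clader–Janda [CJ] and Bae [Bae]. The strongest form of these statements is the following theorem, which we use as an input. Let $\mathsf{DR}\in\mathrm{CH}^g(\mathfrak P)$ be the class of the closure of the locus of trivial bundles on smooth curves.

**Theorem 0** (Bae–Holmes–Pandharipande–Schmitt–Schwarz [BHPSS]). *We have $P^g(0)=\mathsf{DR}$, and $P^d(0)=0$ for $d>g$.*

There are several other refinements.

- The cycle has been studied for orbifold targets [CDW] and logarithmic targets [Pun]. Its lift to logarithmic Chow rings is computed in [HMPPS].
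- Fan–Wu–You [FWY] and Chiodo–Holmes [CH] compute push-forwards of powers of the cotangent class of the rubber target. They use a different polynomial in $r$, built from Chern classes of $-R\pi_*L^{1/r}$.
- Amini, Chou, Herr, Holmes, Huq-Kuruvilla and Lee [A+] construct a K-theoretic logarithmic double ramification class. They express it as a Grothendieck polynomial on a compactified Jacobian, and describe their $r$th root version as a precursor to Pixton's formula in K-theory.

### 1.3 The new theorem

Let $\mathrm{aj}:\mathcal R\to\mathfrak P$ be the universal stack of rubber maps, defined precisely in §2. A point of $\mathcal R$ carries a piecewise linear function on the dual graph, with integer slopes $w_e$ and totally ordered values.

Let $\ell_e$ be the length of the edge $e$, and put $z_e=|w_e|\ell_e$. Let $t_1,t_2,\dots$ be the gaps between consecutive values. These correspond to the nodes of the rubber target. With $\mathbb E$ the Hodge bundle, set

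$$\widehat{\mathsf A}=\prod_i\frac{t_i}{1-e^{-t_i}}\prod_{w_e\ne0}\frac{\sinh(z_e/2)}{z_e/2},\qquad \mathcal K=\det\mathbb E^\vee\otimes\mathcal O\Big(\sum_ez_e\Big).$$

The class $c_1(\mathcal K)$ is the relative canonical class of $\mathrm{aj}$ plus the divisor $\sum t_i$ of expanded targets. Each $\mathrm{ch}_d(R\,\mathrm{aj}_*\mathcal K^m)$ is polynomial in $m\in\mathbb Z$. We write $\mathrm{ch}(\mathrm{aj}_*\mathcal K^{1/2})$ for the value at $m=1/2$. In §8.1 we restate the result with an actual line bundle.

**Theorem 1.** *The following hold in $\mathrm{CH}^*(\mathfrak P)$.*

*(a) $[r^k]P^d(r)=0$ whenever $d>g+k$.*

*(b)*
$$\sum_{k\ge0}\,[r^k]P^{g+k}(r)=\mathrm{aj}_*\widehat{\mathsf A}=\mathrm{ch}(\mathrm{aj}_*\mathcal K^{1/2}).$$

*Equivalently, $\sum_d r^{g-d}P^d(r)$ is regular at $r=0$, with value $\mathrm{ch}(\mathrm{aj}_*\mathcal K^{1/2})$.*

The bound in (a) is sharp for all $g$ and $k$ (§8.2).

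For a target variety, consider the rubber space $\epsilon:\mathcal R(X,S)=\overline{\mathcal M}\times_{\mathfrak P}\mathcal R\to\overline{\mathcal M}$, with virtual class $\mathrm{aj}^![\overline{\mathcal M}]^{\rm vir}$. Applying Theorem 1 to $[\overline{\mathcal M}]^{\rm vir}$ gives the following.

**Corollary 2.** *The polynomial $\mathsf P^{g+k,r}_{g,A,\beta}(X,S)$ is divisible by $r^k$, and*

$$\sum_{k\ge0}[r^k]\,\mathsf P^{g+k,r}_{g,A,\beta}(X,S)=\epsilon_*\big(\widehat{\mathsf A}\cap[\mathcal R(X,S)]^{\rm vir}\big)=\varphi^*\mathrm{ch}(\mathrm{aj}_*\mathcal K^{1/2})\cap[\overline{\mathcal M}]^{\rm vir}.$$

The case $k=0$ is Theorem 0 and the theorem of [JPPZ2]. The case $k=1$ involves only the sum of the two target cotangent classes, so it overlaps with [FWY, CH]. To my knowledge, both the relations (a) and the formula (b) are new for $k\ge2$.

We define $\mathcal R$ with fine logarithmic structures and do not saturate, so its local equations have the form familiar from J. Li's predeformable maps. This choice does not affect $\mathrm{aj}_*\widehat{\mathsf A}$, which is a birational invariant. It does matter in K-theory, and we make no claim that (b) holds for the saturated class of [A+].

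To prove the theorem, we expand $\mathrm{aj}_*\widehat{\mathsf A}$ in boundary products of $\mathsf{DR}$ cycles (§§3–4). We then put a filtration on graph sums of Pixton type that bounds their codimension (§5). The leading term of $[r^k]P(r)$ in this filtration has the same expansion (§§6–7).

## 2. The rubber stack

### 2.1 Graphs

An oriented edge $e$ runs from $e^-$ to $e^+$. Put $\partial e=e^+-e^-$ and $(d\alpha)_e=\alpha(e^+)-\alpha(e^-)$. The coordinates of a chain $w\in C_1(\Gamma)$ or a cochain $y\in C^1(\Gamma)$ change sign when an edge is reversed. Write $\langle w,y\rangle=\sum w_ey_e$.

A *flow* is an integral chain with $\partial w=\delta$. Pixton's weightings are flows modulo $r$. A *DAG* is a connected directed graph without directed cycles, and in particular without loops.

Given a flow $w$, contract the edges with $w_e=0$ and orient the others so that $w_e>0$. Call the result $G(w)$. The flow is *admissible* if $G(w)$ is a DAG, and *positive* if it is admissible and nowhere zero. An admissible flow satisfies $|w_e|\le\sum_v|\delta(v)|$, so there are finitely many on each graph.

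For any flow $w$, put $w(h)=\pm w_e$ on the half-edge $h$ of $e$ at $e^\pm$. On $\mathfrak P_\Gamma$, the bundles
$$L_v=L|_{C_v}\Big(-\sum_{h\text{ at }v} w(h)p_h\Big)$$
have degree $0$ and define a smooth map $\mathfrak P_\Gamma\to\prod_v\mathfrak P_{g(v),n(v)}$. Let $\mathsf{DR}_v$ and $P_v(0)$ be the pull-backs of $\mathsf{DR}$ and $P(0)$ from the factor $v$.

On $\mathfrak P_\Gamma$ we write $\ell_e=-\psi_h-\psi_{h'}$. Expand $c_1(L_v)^2$ and sum over $v$. The terms linear in $w$ cancel edge by edge, leaving

$$\sum_v\eta(L_v)=\eta+\sum_ew_e^2\ell_e.\tag{1}$$

A *contraction* $\Gamma\to\Gamma'$ is a set of edges of $\Gamma$ together with an isomorphism from the contracted graph to $\Gamma'$. Let $\Gamma_v$ be the subgraph contracted to $v\in V(\Gamma')$. A flow $w'$ on $\Gamma'$, extended by zero, gives each $\Gamma_v$ the multidegree $\delta-\partial w'$, which has sum zero.

### 2.2 Definition and charts

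Let $\mathfrak M$ be the stack of prestable curves, with its boundary logarithmic structure. Consider a curve over a fine logarithmic scheme $B$. A *piecewise linear function up to translation* is a section $\alpha$ of $\pi_*\overline M_C^{\rm gp}/\overline M_B^{\rm gp}$. At a geometric point it consists of values $\alpha(v)$ with $(d\alpha)_e=w_e\ell_e$ for integers $w_e$.

Let $\mathcal Z'$ be the stack of pairs $(C,\alpha)$. Let $\mathcal R'$ be the subfunctor on which the values are totally ordered. This is the construction of Marcus and Wise [MW], carried out without saturating or extracting roots.

Piecewise linear functions form an étale sheaf over Olsson's stack $\mathcal Log_{\mathfrak M}$ [Ol]. The algebraic stacks underlying $\mathcal Z'$ and $\mathcal R'$ are the open loci where the characteristic monoid is minimal. So they are étale locally base changes of $\mathcal A_Q\to\mathcal A_{\mathbb N^E}$, where
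$$\mathcal A_Q=[\operatorname{Spec}\mathbb C[Q]/\operatorname{Spec}\mathbb C[Q^{\rm gp}]]$$
and $Q$ is one of the following minimal monoids.

**Charts of $\mathcal Z'$.** For an admissible flow $w$, let $Q_{\Gamma,w}$ be the image of $\mathbb N^E$ in

$$\mathbb Z^E\Big/\Big\langle\sum_e\gamma_ew_e\ell_e:\ \gamma\in H_1(\Gamma,\mathbb Z)\Big\rangle.$$

Put $U_{\Gamma,w}=\operatorname{Spec}\mathbb C[Q_{\Gamma,w}]$, and let $x_e$ be the function corresponding to $\ell_e$.

**Charts of $\mathcal R'$.** A *linear extension* of $G(w)$ is an ordering $v_1,\dots,v_N$ of its vertices in which every edge points forward. Adjoin to $Q_{\Gamma,w}$ the elements $t_i=\alpha(v_{i+1})-\alpha(v_i)$. The spectrum is the reduced complete intersection

$$x_e^{w_e}=\tau_i\tau_{i+1}\cdots\tau_{j-1}\qquad(e:v_i\to v_j\text{ in }G(w))\tag{2}$$

in the affine space with coordinates $x_e$ for $e\in E(\Gamma)$ and $\tau_1,\dots,\tau_{N-1}$.

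These charts cover the blow-up of $U_{\Gamma,w}$ in the monomial fractional ideals $(\alpha(u),\alpha(v))$. Thus $\mathcal R'\to\mathcal Z'$ is proper and birational.

The bundle $\mathcal O_C(-\alpha)$ has multidegree $\partial w$ and defines a map from $\mathcal Z'$ to the $\mathbb G_m$-rigidification of $\mathfrak P$. Base change to $\mathfrak P$ defines

$$\mathrm{aj}:\mathcal R\longrightarrow\mathcal Z\longrightarrow\mathfrak P .$$

These maps are representable, because $\mathbb Z^E\to Q^{\rm gp}$ is onto. The saturation of $\mathcal Z'$ is the stack $\mathbf{Div}$, whose Abel–Jacobi map is proper [MW, BHPSS]. Saturation is finite and surjective, so $\mathcal Z\to\mathfrak P$ and $\mathrm{aj}$ are proper. By (2), and since $\mathfrak P$ is smooth, $\mathrm{aj}$ is a local complete intersection morphism of codimension $g$.

The definitions involve only the tropical curve. Hence $\mathcal R'\to\mathcal Z'\to\mathfrak M$ is a smooth base change of maps

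$$\mathcal A_{\mathcal R}\xrightarrow{\ \rho\ }\mathcal A_{\mathcal Z}\to\mathcal A_{\mathfrak M},$$

where $\mathcal A_{\mathfrak M}$ is the Artin fan of prestable tropical curves (compare [CCUW]). The first two stacks have the étale charts $\mathcal A_Q$ above.

We may always restrict to finite type open substacks of $\mathfrak P$. There, cycle classes in Kresch's sense define operational classes, compatibly with smooth pull-back and proper representable push-forward [BS, Appendices B and C].

The Chow ring of a smooth Artin fan is its ring of piecewise polynomials [MPS, MR]. We apply this to a toric resolution of $\mathcal A_{\mathcal R}$ and push forward. This defines $\widehat{\mathsf A}\cap[\mathcal A_{\mathcal R}]$, and it allows characteristic classes to be computed chart by chart.

### 2.3 Riemann–Roch

**Lemma 3.** $\mathrm{ch}(\mathrm{aj}_*\mathcal K^{1/2})=\mathrm{aj}_*\widehat{\mathsf A}$.

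*Proof.* The rigidified Picard stack has relative tangent bundle $\mathbb E^\vee$ over $\mathfrak M$. So $T_{\rm aj}=T_{\mathcal R'/\mathfrak M}-\mathbb E^\vee$ in K-theory.

The first term is pulled back from $\mathcal A_{\mathcal R}$. On the chart (2), the coordinates $x_e$ cancel against those of $\mathcal A_{\mathbb N^E}$. Up to trivial bundles, what remains is $\sum_i\mathcal O(t_i)-\sum_{w_e\ne0}\mathcal O(z_e)$.

Mumford's relation $\mathrm{ch}_{2j}(\mathbb E)=0$ for $j>0$ gives $\mathrm{td}(\mathbb E^\vee)=e^{-\lambda_1/2}$. Therefore

$$\mathrm{td}(T_{\rm aj})=e^{\lambda_1/2}\prod_i\frac{t_i}{1-e^{-t_i}}\prod_{w_e\neq0}\frac{1-e^{-z_e}}{z_e}=e^{-c_1(\mathcal K)/2}\,\widehat{\mathsf A}.$$

Apply Grothendieck–Riemann–Roch for proper quasi-smooth representable morphisms [Kh] to the derived base change of $\mathrm{aj}$ to each test scheme. For any line bundle $\mathcal H$ on $\mathcal R$, this gives

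$$\mathrm{ch}(R\,\mathrm{aj}_*\mathcal H)=\mathrm{aj}_*\big(e^{c_1(\mathcal H)-c_1(\mathcal K)/2}\,\widehat{\mathsf A}\big).\tag{3}$$

For $\mathcal H=\mathcal K^m$, the right side is polynomial in $m$ in each codimension. Put $m=1/2$. ∎

## 3. A local Euler–Maclaurin formula

Let $G$ be a DAG with $N$ vertices. Treat the $\alpha(v)$ as variables and put $z_e=(d\alpha)_e$. Summing over linear extensions, with $t_i=\alpha(v_{i+1})-\alpha(v_i)$, define

$$I_G=\sum\prod_{i=1}^{N-1}\frac1{t_i},\qquad H_G=\sum\prod_{i=1}^{N-1}\frac1{1-e^{-t_i}},\qquad \widehat H_G=H_G\prod_e\frac{2\sinh(z_e/2)}{z_e}.$$

For a directed graph with a directed cycle, set all three equal to $0$. Let $\widehat H_G^{(k)}$ be the homogeneous part of degree $k-N+1$. Then $\widehat H^{(0)}_G=I_G$.

Let $M=\{m\in\mathbb Z^V:\sum m_v=0\}$, and let $\Lambda_G\subset M_{\mathbb R}$ be the cone spanned by the $\partial e$. The generating function
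$$\Sigma(\Lambda)=\sum_{m\in\Lambda\cap M}e^{-\langle m,\alpha\rangle}$$
extends to a valuation on rational polyhedra that vanishes on polyhedra containing a line [Bar]. For any connected directed graph without loops,

$$\Sigma(\Lambda_G)=H_G.\tag{4}$$

Indeed, a directed cycle gives a line in $\Lambda_G$. If $G$ is a DAG, its linear extensions subdivide the dual cone $\{d\alpha\ge0\}$ into the unimodular cones $\{t_i\ge0\}$. Dualizing gives (4), since lower-dimensional cones dualize to cones with lines. This argument is from [BFLR].

The next lemma is modelled on the formula of Berline and Vergne [BV].

**Lemma 4.** *There are power series $\mu_G\in\mathbb Q[[z_e:e\in E(G)]]$, compatible with isomorphisms of DAGs, such that for every DAG $G$,*

$$\widehat H_G=\sum_{G\to G'}\mu_{G'}\big((z_e)_{e\in E(G')}\big)\prod_{v\in V(G')}I_{G_v}.\tag{5}$$

*The sum is over the sets of edges whose contraction $G'$ is a DAG.*

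*Proof.* Use induction on $N$, with $\mu_G=1$ for $N=1$. Let $D$ be $\widehat H_G$ minus the terms with $G'\ne G$. It has at most simple poles, along the hyperplanes $\alpha(u)=\alpha(v)$. We show that its residues vanish.

Only linear extensions in which $u$ and $v$ are consecutive contribute to such a residue. Suppose no edge joins $u$ and $v$. Exchanging them pairs these extensions with opposite residues, both in $H_G$ and in each factor $I$.

Suppose there is an edge $u\to v$, and let $G/uv$ be obtained by contracting all such edges. The residues of $\widehat H_G$ and $I_G$ in $\alpha(v)-\alpha(u)$ are $\widehat H_{G/uv}$ and $I_{G/uv}$. A term of (5) contributes only if $u$ and $v$ lie in the same contracted subgraph.

- If $G/uv$ is a DAG, the residues of these terms are exactly the terms of (5) for $G/uv$. So the residue of $D$ vanishes by induction.
- Otherwise $G$ has a directed path of length at least two from $u$ to $v$. Since $G'$ is a DAG, this path lies in the same contracted subgraph. So every residue is zero.

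Thus $D$ is a power series in $\alpha$. It is translation invariant, so it is a power series in the $z_e$. Choose such an expression and average it over $\mathrm{Aut}\,G$ to obtain $\mu_G$. ∎

Write $\mu_G^{(k)}$ for the homogeneous part of $\mu_G$ of degree $k-N+1$.

## 4. The geometric side

**Proposition 5.** *The codimension $g+k$ part of $\mathrm{aj}_*\widehat{\mathsf A}$ is*

$$\sum_\Gamma\frac1{|\mathrm{Aut}\,\Gamma|}\sum_{w\ \mathrm{positive}}\Big(\prod_ew_e\Big)\,j_{\Gamma*}\Big(\mu^{(k)}_{G(w)}(w_e\ell_e)\prod_v\mathsf{DR}_v\Big),\tag{6}$$

*where edges are oriented so that $w_e>0$.*

*Proof.* Over a finite type open substack of $\mathfrak P$, only finitely many pairs $(\Gamma,w)$ occur. We restrict $\mathcal A_{\mathcal Z}$ to the corresponding open substack.

**Step 1: multiplicities determine classes.** Let $\mathbb T$ be the identity component of $\operatorname{Spec}\mathbb C[Q^{\rm gp}_{\Gamma,w}]$. A class $\xi\in\mathrm{CH}_*(\mathcal A_{\mathcal Z})$ gives a $\mathbb T$-equivariant class on $U_{\Gamma,w}$. Let $\mathsf e_{\Gamma,w}(\xi)$ be its equivariant multiplicity at the origin. We use the following properties from [Br, §4]:

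- It is linear over $\mathrm{CH}^*(B\mathbb T)$ and equals $1$ on the class of the fixed point.
- For a complete intersection in a representation, it is the product of the weights of the equations divided by the product of the weights of the coordinates.
- Under proper push-forward, it is the sum of the multiplicities at the nondegenerate fixed points of the fibre.

If all the $\mathsf e_{\Gamma,w}(\xi)$ vanish, then $\xi=0$ (compare [PRSS]). To see this, remove a closed point $(\Gamma,w)$. By induction on the number of points and by excision, $\xi$ comes from the residual gerbe at that point. The rational Chow group of this gerbe injects into $\mathrm{CH}_*(B\mathbb T)$, and the image of our class is $\mathsf e_{\Gamma,w}(\xi)=0$.

**Step 2: an identity on $\mathcal A_{\mathcal Z}$.** Put

$$c_{\Gamma,w}=\prod_{w_e\ne0}w_e\Big/\prod_{w_e=0}\ell_e.$$

The chart (2) has multiplicity $c_{\Gamma,w}/\prod t_i$. Summing over linear extensions gives

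$$\mathsf e_{\Gamma,w}([\mathcal A_{\mathcal Z}])=c_{\Gamma,w}I_{G(w)},\qquad \mathsf e_{\Gamma,w}(\rho_*\widehat{\mathsf A})=c_{\Gamma,w}\widehat H_{G(w)}.\tag{7}$$

Let $w'$ be a positive flow on $\Gamma'$. Let $\mathcal Z_{\Gamma',w'}$ be the open and closed part of $\mathcal Z\times_{\mathfrak P}\mathfrak P_{\Gamma'}$ where the slopes on the edges of $\Gamma'$ are $w'$. It is the base change of a finite map $i_{\Gamma',w'}$ to $\mathcal A_{\mathcal Z}$.

Over $U_{\Gamma,w}$, this map is the disjoint union of the subschemes $\{x_e=0:e\in E(\Gamma')\}$, one for each contraction $\Gamma\to\Gamma'$ carrying $w$ to $w'$. Since $w'$ is admissible, the contracted edges generate a face of $Q_{\Gamma,w}$ containing no other $\ell_e$. Since $w'$ is nowhere zero, every relation among the contracted edges comes from a cycle in $\bigsqcup_v\Gamma_v$. So each of these subschemes is $\prod_vU_{\Gamma_v,w}$.

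For a polynomial $q$ in the edge lengths of $\Gamma'$, the first formula in (7) now gives

$$\mathsf e_{\Gamma,w}\Big(\prod_e w'_e\cdot i_{\Gamma',w'*}\,q\Big)=c_{\Gamma,w}\sum_{(\Gamma,w)\to(\Gamma',w')}q\prod_vI_{G(w)_v}.$$

The sets of edges whose contraction makes $w$ positive correspond to the terms of (5) for $G(w)$. By (5), (7) and Step 1,

$$\rho_*\widehat{\mathsf A}=\sum_{\Gamma'}\frac1{|\mathrm{Aut}\,\Gamma'|}\sum_{w'\ \rm positive}\prod_e w'_e\cdot i_{\Gamma',w'*}\,\mu_{G(w')}(w'_e\ell_e).\tag{8}$$

**Step 3: push-forward to $\mathfrak P$.** Pull (8) back to $\mathcal Z$ and push it forward. It remains to show that, for a positive flow $w$, the class $[\mathcal Z_{\Gamma,w}]$ pushes forward to $\prod_v\mathsf{DR}_v$ on $\mathfrak P_\Gamma$.

By Step 2, $\mathcal Z_{\Gamma,w}$ is reduced, and the curves with graph exactly $\Gamma$ are dense in it. Fix such a curve. The map $\gamma\mapsto\sum\gamma_ew_e\ell_e$ is injective on $H_1(\Gamma,\mathbb Z)$. So the corresponding fibre of $\mathcal Z'$ is a torsor under $\mathrm{Hom}(H_1(\Gamma,\mathbb Z),\mathbb G_m)$, with coordinates $\prod_ex_e^{\gamma_ew_e}$.

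The bundle $\mathcal O(-\alpha)$ restricts to $\mathcal O(\sum w(h)p_h)$ on each component. At a node $ab=x_e$, its local generators are related by $a^{w_e}=x_e^{w_e}b^{-w_e}$. Hence its gluing constant around $\gamma$ is the coordinate $\prod_e x_e^{\gamma_ew_e}$, up to inversion.

It follows that $\mathcal Z_{\Gamma,w}$ maps birationally onto the closure of the locus where every $C_v$ is smooth and every $L_v$ is trivial. Since $\mathfrak P_\Gamma\to\prod_v\mathfrak P_{g(v),n(v)}$ is smooth, this closure has class $\prod_v\mathsf{DR}_v$. ∎

## 5. A filtration on graph sums

### 5.1 Systems

A *piecewise power series* $f$ consists of series $f_\Gamma\in\mathbb Q[[\ell_e]]$ that are compatible with isomorphisms and satisfy $f_\Gamma|_{\ell_e=0}=f_{\Gamma/e}$. Let $f_\Gamma^\circ$ be the sum of the monomials divisible by every $\ell_e$. Put

$$[f]=\sum_\Gamma\frac1{|\mathrm{Aut}\,\Gamma|}\,j_{\Gamma*}\Big(f^\circ_\Gamma\Big/\prod_e\ell_e\Big).$$

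This is the usual ring homomorphism from piecewise power series to Chow classes; see [HMPPS]. Composition of gluing maps shows that

$$f_\Gamma=\sum_{\Gamma\to\Gamma'}q\prod_{e\in E(\Gamma')}\ell_e\prod_vf^v_{\Gamma_v}\quad\Longrightarrow\quad[f]=j_{\Gamma'*}\Big(q\prod_v[f^v]\Big).\tag{9}$$

Here $\Gamma'$ is fixed, $q$ is a series in its edge lengths, and the $f^v$ are piecewise power series at its vertices.

A *system* $\Phi$ consists of formal functions $\Phi_\Gamma\in\mathbb Q[[y_e]]$ on $C^1(\Gamma)$ that are compatible with isomorphisms and satisfy $\Phi_\Gamma|_{y_e=0}=\Phi_{\Gamma/e}$. Define

$$\mathcal G\Phi_\Gamma=\Phi_\Gamma(-\partial/\partial w)\,e^{-\frac12\sum w_e^2\ell_e}\Big|_{w=0},\qquad \mathsf C(\Phi)=e^{-\eta/2}\,[\mathcal G\Phi].$$

The codimension $d$ part of $\mathsf C(\Phi)$ depends only on the terms of $\Phi$ of degree at most $2d$. For a polynomial $q$,

$$\mathcal G\big(q(y)e^{-\langle w,y\rangle}\big)=q(-\partial/\partial w)\,e^{-\frac12\sum w_e^2\ell_e}.\tag{10}$$

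Pixton's class comes from the system

$$\Phi^r_\Gamma=r^{-h^1(\Gamma)}\sum_{\substack{w\in\{0,\dots,r-1\}^E\\ \partial w\equiv\delta\bmod r}}\ \prod_e\chi(w_e,y_e),\qquad \chi(w,y)=\begin{cases}e^{(r/2-w)y}&w\ne0,\\ \cosh(ry/2)&w=0.\end{cases}$$

This expression does not depend on the orientation. Since $\mathcal G\chi=e^{-r^2\ell/8}e^{w(r-w)\ell/2}$, we have

$$P(r)=e^{r^2\Delta/8}\,\mathsf C(\Phi^r),\qquad \Delta=\Big[\sum_e\ell_e\Big].\tag{11}$$

Lemma 8 below, whose proof is independent of this section, shows that the Taylor coefficients of $\Phi^r_\Gamma$ are polynomial in $r$ for large $r$. Write $\Phi^r=\sum_kr^k\Phi^{(k)}$. Each $\Phi^{(k)}$ is a system, and $\mathsf C(\Phi^{(0)})=P(0)$.

### 5.2 Order and symbol

Let $\Gamma^-$ be $\Gamma$ with its loops deleted, and put $\nu(\Gamma)=h^1(\Gamma^-)$. Define

$$\Phi_\Gamma^\alpha(y)=e^{\langle\delta,\alpha\rangle}\,\Phi_\Gamma(y+d\alpha).$$

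A system has *order at most $k$* if every $\Phi^\alpha_\Gamma$ is a polynomial in $\alpha$ of degree at most $k+\nu(\Gamma)$. Its *symbol* $\sigma_k(\Phi)_\Gamma$ is the part of degree exactly $k+\nu(\Gamma)$. Lemma 8 also shows that $\Phi^{(k)}$ has order at most $k$.

Fix an oriented graph $\Gamma'$, any flow $w$ on it, and a polynomial $p$ in its edge variables. The associated *basic system* is

$$B(\Gamma',w,p)_\Gamma=\sum_{\Gamma\to\Gamma'}p(y)\,e^{-\langle w,y\rangle}\prod_{e\in E(\Gamma')}y_e\prod_{v\in V(\Gamma')}\Phi^{(0)}_{\Gamma_v}.$$

It is a system, because setting $y_e=0$ kills the terms in which $e$ is not contracted.

**Lemma 6.** *Suppose $\deg p\le k-|V(\Gamma')|+1$, and let $p_{\rm top}$ be the part of that degree. Then $B=B(\Gamma',w,p)$ has order at most $k$. The class $\mathsf C(B)$ vanishes in codimension above $g+k$, and its codimension $g+k$ part is*

$$\Big(\prod_e w_e\Big)\,j_{\Gamma'*}\Big(p_{\rm top}(w_e\ell_e)\prod_v\mathsf{DR}_v\Big).$$

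*Proof.* Each term of $B^\alpha_\Gamma$ is

$$p(y+d\alpha)\,e^{-\langle w,y\rangle}\prod_{e\in E(\Gamma')}(y+d\alpha)_e\prod_v(\Phi^{(0)}_{\Gamma_v})^\alpha .\tag{12}$$

The cochain $d\alpha$ vanishes on loops of $\Gamma$. So the degree of (12) in $\alpha$ is at most
$$\deg p+|E(\Gamma^-)|-|V(\Gamma)|+|V(\Gamma')|\le k+\nu(\Gamma).$$

By (10),
$$\mathcal G\Big(p\,e^{-\langle w,y\rangle}\prod y_e\Big)=\tilde p(\ell)\,e^{-\frac12\sum w_e^2\ell_e}\prod\ell_e,$$
where $\tilde p$ is $(\prod w_e)\,p_{\rm top}(w_e\ell_e)$ plus terms of degree less than $k-|V(\Gamma')|+1$. By (9) and (1),

$$\mathsf C(B)=j_{\Gamma'*}\Big(\tilde p(\ell)\prod_vP_v(0)\Big).$$

Apply Theorem 0 at each vertex, and use $|E(\Gamma')|+\sum_v g(v)=g+|V(\Gamma')|-1$. ∎

**Proposition 7.** *If $\Phi$ has order at most $k$, then $\mathsf C(\Phi)$ vanishes in codimension above $g+k$.*

*Proof.* Fix $N$, and write $\equiv$ for equality modulo terms of degree at least $N$ in $y$. It suffices to show that $\Phi$ is congruent to a sum of basic systems as in Lemma 6, with finitely many for each $\Gamma'$.

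Suppose $\Phi_\Gamma\equiv0$ for all graphs with fewer than $s$ edges. Let $\Gamma$ have $s$ edges. Choose a flow $w_0$, and let $\Theta$ be the truncation of $e^{\langle w_0,y\rangle}\Phi_\Gamma$ to degrees below $N$. It vanishes on every hyperplane $y_e=0$, so $\Theta=\Xi\prod_e y_e$ for a polynomial $\Xi$.

Substituting $y+d\alpha$ for $y$ preserves total degree. So the order condition passes to the truncation: $\Theta(y+d\alpha)$ has degree at most $k+\nu(\Gamma)$ in $\alpha$. Each edge that is not a loop contributes exactly $1$ to this degree. Hence $\Xi(y+d\alpha)$ has degree at most $k-|V(\Gamma)|+1$ in $\alpha$.

Choose a spanning tree $T$, with fundamental cycles $\gamma^e$ for $e\notin T$. Use the coordinates $y_e$ for $e\in T$ and $\langle\gamma^e,y\rangle$ for $e\notin T$. Adding $d\alpha$ translates the first group arbitrarily and fixes the second. So $\Xi$ has degree at most $k-|V(\Gamma)|+1$ in the first group.

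Every polynomial in the second group is congruent to a finite linear combination of the functions $e^{-\langle\gamma,y\rangle}$, with $\gamma\in H_1(\Gamma,\mathbb Z)$. Therefore

$$\Phi_\Gamma\equiv\sum_ip_i(y)\,e^{-\langle w_i,y\rangle}\prod_ey_e,\qquad\deg p_i\le k-|V(\Gamma)|+1,$$

for finitely many flows $w_i$.

The system $|\mathrm{Aut}\,\Gamma|^{-1}\sum_iB(\Gamma,w_i,p_i)$ is congruent to $\Phi$ on $\Gamma$, since $\Phi_\Gamma$ is invariant under automorphisms. It vanishes on all other graphs with at most $s$ edges. Subtract these systems, one for each graph with $s$ edges.

The remainder has order at most $k$ by Lemma 6, and it is congruent to zero on all graphs with at most $s$ edges. Once $s\ge N$, we have $\Theta=0$ and nothing remains to subtract. ∎

## 6. The symbol of Pixton's polynomial

Fix an oriented graph $\Gamma$ and number its edges starting from $1$. Put $\theta_e=\pm2^{-i}$ on the $i$th edge, with any choice of signs, and let $b=\delta+\partial\theta$. For every nonempty proper subset $U\subset V$, the sum $b(U)=\sum_{v\in U}b(v)$ is not an integer.

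Set
$$\Phi^{r,\theta}_\Gamma=r^{-h^1(\Gamma)}\,e^{\frac r2\sum y_e}\sum_we^{-\langle w,y\rangle},$$
where $w\in\mathbb Z^E$ satisfies $\partial w\equiv\delta\pmod r$ and $w+\theta\in[0,r]^E$. A zero residue is represented by $0$ or $r$ according to the sign of $\theta_e$. So $\Phi^r_\Gamma$ is the average of $\Phi^{r,\theta}_\Gamma$ over the signs.

For a spanning tree $T$, we use the following notation.

- $w^T$ is the flow supported on $T$.
- $x^T$ is the real chain supported on $T$ with $\partial x^T=b$.
- $s_e^T=\pm1$ is the sign of $x^T_e$, for $e\in T$.
- $\gamma^e$ is the fundamental cycle with coefficient $1$ on $e$, for $e\notin T$.

Define the meromorphic function

$$F_T(y)=e^{-\langle w^T,y\rangle}\prod_{e\notin T}\ \sum_{j\in\mathbb Z,\ j+\theta_e>0}e^{-j\langle\gamma^e,y\rangle}.$$

As a meromorphic function, each geometric series also equals minus the sum over $j+\theta_e<0$.

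The next formula is a version, with $r$ retained, of Zagier's spanning tree formula [Pix].

**Lemma 8.** *For large $r$,*

$$\Phi^{r,\theta}_\Gamma=\sum_TF_T(y)\prod_{e\in T}e^{s^T_ery_e/2}\prod_{e\notin T}\frac{2\sinh(ry_e/2)}r.\tag{13}$$

*Consequently, the Taylor coefficients of $\Phi^r_\Gamma$ are polynomial in $r$, and $\Phi^{(k)}$ has order at most $k$.*

*Proof.* The points $x=w+\theta$ lie in the disjoint polytopes
$$\{x\in[0,r]^E:\partial x=b+rm\},\qquad m\in M.$$
At a vertex of such a polytope, the edges with $0<x_e<r$ form a forest. This forest is a spanning tree $T$, because no $b(U)$ is an integer.

So the polytopes are simple. Their vertices, taken together, correspond to the pairs $(T,J)$, where $J\subset E\setminus T$ is the set of edges with $x_e=r$. For large $r$, the vertex is obtained from $x^T$ by adding $r$ on $J$ and on the tree edges with $s_e^T=-1$.

By Brion's theorem [Bar], the sum over a polytope equals the sum of the generating functions of its tangent cones. The cone at $(T,J)$ contributes

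$$(-1)^{|J|}F_T(y)\prod_{e\in J}e^{-ry_e}\prod_{e\in T,\ s^T_e=-1}e^{-ry_e}.$$

Summing over $J$ gives (13). Each homogeneous component in $y$ of (13) is polynomial in $r$.

The coefficient of $r^k$ has the form $\sum_TF_Tp_T$. Here $p_T$ is homogeneous of degree $k+h^1(\Gamma)$ and divisible by $y_e$ for every loop $e$. Also $e^{\langle\delta,\alpha\rangle}F_T(y+d\alpha)=F_T(y)$. This gives the bound on the order. ∎

Let $\zeta(w)$ be the number of edges on which $w$ vanishes.

**Proposition 9.** *With $z=d\alpha$,*

$$\sigma_k(\Phi^{(k)})_\Gamma=\prod_{e\ \mathrm{loop}}\frac{y_e}2\coth\frac{y_e}2\ \sum_{(G,w)}2^{-\zeta(w)}e^{-\langle w,y\rangle}\,\widehat H^{(k)}_G\prod_{e\in E(G)}z_e.\tag{14}$$

*The sum is finite. It runs over acyclic orientations $G$ of $\Gamma^-$ and flows $w\ge0$ on $G$.*

*Proof.* In the top degree in $\alpha$, a loop contributes only the $r^0$ term of its factor in (13). After averaging over the sign of $\theta_e$, this is $\frac{y_e}2\coth\frac{y_e}2$. So we may assume that $\Gamma$ has no loops.

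For fixed $\theta$, the sum over $k$ of the symbols is

$$\sum_TF_T(y)\prod_{e\in T}e^{s^T_ez_e/2}\prod_{e\notin T}2\sinh(z_e/2).\tag{15}$$

Choose a real cochain $c$ that is nonzero on every simple cycle. Following Lawrence and Varchenko, expand each geometric series in the direction that converges near $y=c$.

Fix a flow $w$ and put $x=w+\theta$. The term $e^{-\langle w,y\rangle}$ occurs in $F_T$ exactly when $x_e\langle\gamma^e,c\rangle>0$ for every $e\notin T$. Its coefficient is then $\prod_{e\notin T}\operatorname{sgn}x_e$.

The quantities $s_e^Tz_e$ and $\operatorname{sgn}(x_e)\sinh(z_e/2)$ do not change when an edge is reversed. So reorient $\Gamma$ to make $x>0$, and call this orientation $G$. The coefficient of $e^{-\langle w,y\rangle}$ in (15) becomes

$$\prod_{e\in E(G)}2\sinh(z_e/2)\sum_{T\in\mathcal T}h_T,\qquad h_T=\prod_{e\in T}\frac{e^{s_e^Tz_e/2}}{2\sinh(z_e/2)},$$

where $\mathcal T$ is the set of trees with $\langle\gamma^e,c\rangle>0$ for all $e\notin T$. We claim that

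$$\sum_{T\in\mathcal T}h_T=H_G.\tag{16}$$

Let $\Lambda_T$ be the cone spanned by the $\partial e$ with $e\in T$. Call $b'\in\Lambda_G$ *generic* if $b'(U)\ne0$ for all nonempty proper $U\subset V$. For generic $b'$, consider minimizing $\langle x',c\rangle$ on the simple polyhedron
$$\{x'\ge0:\partial x'=b'\}.$$
Its vertices correspond to the trees $T$ with $b'\in\Lambda_T$, and the edge directions at such a vertex are the $\gamma^e$. So this vertex is a minimum exactly when $T\in\mathcal T$, and it is then the unique minimum.

If $G$ is acyclic, the polyhedron is compact and a minimum exists. Thus $\mathcal T=\emptyset$ forces a directed cycle, and both sides of (16) are zero.

Suppose instead that some $T_0$ lies in $\mathcal T$. The objective is a constant plus $\sum_{e\notin T_0}x'_e\langle\gamma^e,c\rangle$, so it is bounded below. Hence every generic $b'\in\Lambda_G$ lies in exactly one $\Lambda_T$ with $T\in\mathcal T$.

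We now use a half-open decomposition, as in [KV]. Since $b=\partial x\in\Lambda_G$, a point $m$ lies in $\Lambda_G$ if and only if $m+\varepsilon b$ does for all small $\varepsilon>0$. These perturbed points are generic. So $\Lambda_G$ is the disjoint union of the sets

$$\{m:\ m+\varepsilon b\in\Lambda_T\text{ for small }\varepsilon>0\},\qquad T\in\mathcal T.$$

The lattice points of such a set are the sums $\sum_{e\in T}m_e\partial e$ with $m_e\ge0$ if $s^T_e=1$ and $m_e\ge1$ if $s^T_e=-1$. Their generating function is $h_T$. Now (4) proves (16).

Only acyclic $G$ survive, and therefore only finitely many $w$. The identity obtained near $y=c$ holds everywhere by analytic continuation. Finally, a given pair $(G,w)$ occurs for a fraction $2^{-\zeta(w)}$ of the signs of $\theta$. Averaging gives (14). ∎

## 7. Proof of Theorem 1

By (11),

$$[r^k]P(r)=\sum_{0\le 2j\le k}\frac{(\Delta/8)^j}{j!}\,\mathsf C(\Phi^{(k-2j)}).$$

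By Lemma 8 and Proposition 7, the $j$th term vanishes in codimension above $g+k-j$. This proves (a). It also shows that $[r^k]P^{g+k}(r)$ is the codimension $g+k$ part of $\mathsf C(\Phi^{(k)})$.

For (b), define

$$\Psi^{(k)}=\sum_{\Gamma'\text{ without loops}}\frac1{|\mathrm{Aut}\,\Gamma'|}\sum_{(G',w')}2^{-\zeta(w')}B\big(G',w',\mu^{(k)}_{G'}\big),$$

where $G'$ is an acyclic orientation of $\Gamma'$ and $w'\ge0$ is a flow on it. By Lemma 6, this system has order at most $k$.

Compute its symbol on $\Gamma$ from (12), using (14) with $k=0$ on each $\Gamma_v$. All loops of $\Gamma$ lie in the $\Gamma_v$, so they give the loop factors of (14).

The remaining data are a set of edges to contract, a pair $(G',w')$, and pairs $(G_v,w_v)$ on the $\Gamma_v^-$. These are equivalent to a pair $(G,w)$ on $\Gamma^-$ together with a contraction of $G$ to a DAG. Such a datum contributes

$$2^{-\zeta(w)}e^{-\langle w,y\rangle}\,\mu^{(k)}_{G'}(z)\prod_vI_{G_v}\prod_{e\in E(G)}z_e.$$

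By (5) and (14), we get $\sigma_k(\Psi^{(k)})=\sigma_k(\Phi^{(k)})$. So $\Phi^{(k)}-\Psi^{(k)}$ has order at most $k-1$. By Proposition 7, the classes $\mathsf C(\Phi^{(k)})$ and $\mathsf C(\Psi^{(k)})$ agree in codimension $g+k$.

Lemma 6 evaluates the second class in that codimension. The factor $\prod w'_e$ removes all flows with a zero entry, and what remains is exactly (6). Proposition 5 and Lemma 3 finish the proof. ∎

## 8. Complements

### 8.1 A version without square roots

On $\mathcal R$, normalize $\alpha$ to have minimum $0$. Then $L=\mathcal O(-\alpha)\otimes\pi^*\mathcal N$ for a line bundle $\mathcal N$ on $\mathcal R$.

For a vertex $v$ of $G(w)$, let $g_v$ be the arithmetic genus of the corresponding subcurve. Let $\mathrm{in}(v)$ and $\mathrm{out}(v)$ count its incoming and outgoing edges. The function
$$u=\sum_v\big(g_v-1+\mathrm{out}(v)\big)\alpha(v)$$
is compatible with contractions. So it defines a line bundle $\mathcal H=\mathcal N^{g-1}\otimes\mathcal O(-u)$.

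Put $\kappa=\pi_*(c_1(L)c_1(\omega_\pi))$. Then

$$\kappa=(2g-2)c_1(\mathcal N)-\sum_v\big(2g_v-2+\mathrm{in}(v)+\mathrm{out}(v)\big)\alpha(v),$$

and $\sum_ez_e=\sum_v(\mathrm{in}(v)-\mathrm{out}(v))\alpha(v)$. Adding these gives $2c_1(\mathcal H)=c_1(\mathcal K)+\lambda_1+\kappa$. By (3) and Theorem 1,

$$\mathrm{ch}(R\,\mathrm{aj}_*\mathcal H)=e^{(\lambda_1+\kappa)/2}\sum_{k\ge0}[r^k]P^{g+k}(r).$$

### 8.2 Sharpness

Fix a smooth genus $g$ curve $C_0$ with Jacobian $J$ and an unmarked point $p$. Over $J\times\mathbb P^k$, attach the rational tail $\mathbb P(\mathcal O\oplus\mathcal O(1))$ at $p$ along its zero section.

On $C_0$, take the Poincaré bundle trivialized at $p$, twisted by $\mathcal O(p)$. On the tail, take a degree $-1$ bundle that is trivial along the node.

On this family $P(r)=P(0)e^{r\ell/2}$, where $\ell$ is plus or minus the hyperplane class. The class $\mathsf{DR}$ has degree $1$ on $J$. So
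$$[r^k]P^{g+k}(r)=\mathsf{DR}\cdot\frac{(\ell/2)^k}{k!}\ne0.$$

### 8.3 A numerical check

This check is not used in the proof. Let $X$ be a point, $g=1$ and $A=(1,1,-2)$. Direct evaluation of Pixton's sum gives

$$\int_{\overline{\mathcal M}_{1,3}}\mathsf P^{3,r}=\frac5{48}r^2+O(r^3).$$

The vanishing of the first two coefficients agrees with (a).

For two vertices joined by $s$ edges, Lemma 4 gives $\mu=\frac12+\frac{s+2}{24}z+\cdots$. Three graphs contribute to (6) with $k=2$:

- The rational tail carrying markings $1$ and $2$ contributes $-\frac1{16}$.
- The two-edge cycle separating marking $3$ from the others contributes $-\frac1{12}$.
- Their common degeneration contributes $\frac14$.

The sum is $\frac5{48}$, in agreement with (b).
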